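# Dynamic Conjunctive Queries of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortmeier and Kokkinis showed that the answer to a conjunctive query on a fixed database can be updated by first-order formulas while atoms are added to and removed from the query, as long as the query stays acyclic. They asked whether this extends to queries of bounded treewidth.

We show that it does. Our dynamic program is correct whenever the current query has treewidth at most $k$, even if earlier queries had larger treewidth. The result follows from a theorem on sum-product problems over semirings, which also yields dynamic programs for constraint satisfaction with large domains, optimal solutions under cardinality constraints, and minimum bisection. Unless $\mathrm{FPT}=\mathrm{W}[1]$, binary constraint satisfaction on a recursively enumerable class of graphs can thus be maintained exactly when it is solvable in polynomial time.

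The programs store no tree decomposition. We also prove that decompositions of bounded width cannot be kept up to date with a bounded number of alterations per step.

## 1 Introduction

Evaluating a Boolean conjunctive query $Q$ on a database $D$ amounts to finding a homomorphism from $Q$ to $D$. In constraint satisfaction the same problem appears with $Q$ listing the constraints and $D$ the admissible values. It is NP-complete, but becomes tractable if $Q$ has bounded treewidth [Fre90, CR00], and then even lies in LOGCFL [GLS01]. Instances are often edited: a query is refined atom by atom, or a solver adds and retracts constraints. One would like to obtain each new answer from the data computed for the previous one.

Dynamic descriptive complexity [DST95, PI97] asks when first-order logic suffices for this. A problem is in DynFO if its answer, together with some auxiliary relations, can be updated by first-order formulas after each insertion or deletion of a tuple. Such updates run in constant parallel time. Examples include reachability [DKM+18] and planar graph isomorphism [DKT+26].

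Vortmeier and Kokkinis [VK21] proved that the homomorphism problem is in DynFO under modifications of $Q$, provided that $Q$ remains acyclic. They gave evidence that arbitrary modifications of $D$ cannot be supported, and they left open the case of bounded treewidth.

**Goal.** *Maintain the homomorphism problem for queries of bounded treewidth.*

Two known approaches come close. The program of [VK21] keeps a join forest that changes in only a few places per modification. We will see that tree decompositions cannot be kept in this way.

The second approach is that of Datta et al. [DMS+19], who maintain all monadic second-order properties of graphs of bounded treewidth. They work with an outdated decomposition in which logarithmically many bags have been affected by modifications. Each such bag carries a bounded amount of information, so first-order quantifiers can guess all of it at once. For homomorphisms, a single bag already carries $\Theta(\log n)$ bits.

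Our program stores partial results for *all* connected sets of variables that have few neighbours. After a modification, each affected set is cut at the modified variables and at a balanced separator. The remaining pieces are unaffected and again have few neighbours, so their results are already stored.

**Contributions.** We first prove that the value of a sum-product instance of bounded treewidth can be maintained over every commutative semiring with first-order definable operations (Theorem 3). From this we obtain that

- the homomorphism problem for queries of bounded treewidth is in DynFO, which answers the question of [VK21] (Theorem 8),
- binary constraint satisfaction on a recursively enumerable graph class is in DynFO if and only if it is in polynomial time, unless $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem 9), and
- cheapest homomorphisms of prescribed weight, and the size of a minimum bisection, can be maintained for bounded treewidth with built-in arithmetic (Theorem 10).

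In all these results the treewidth bound is needed only at the moment when the answer is read. We then show that inserting one edge into a path can force unboundedly many alterations of any given decomposition of bounded width (Proposition 11).

**Related work.** Dynamic programs for context-free languages and path queries store derivations with one gap and assemble derivations with several gaps from them [WS07, GMS12, MVZ16]. We use the same closure principle. There the cut points are supplied by a derivation tree, whereas here they have to be found in a graph that changes.

Dynamic programming over all pairs of a small separator and a component goes back to [ACP87]. Keeping boundaries small by balanced separators is due to Robertson and Seymour [RS95], and was used for parallel isomorphism testing in [GV06]. The sum-product formulation is standard, see [ANR16].

Subgraphs of a fixed graph of bounded treewidth were treated dynamically in [BJM17]. For sequential maintenance of tree decompositions see [KMN+23], and for fixed queries over changing databases see [BKS17].

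**Outline.** Section 2 fixes the setting. Section 3 contains the general dynamic program and Section 4 its applications. Section 5 gives the lower bound for tree decompositions, and Section 6 lists open problems.

## 2 Preliminaries

**Dynamic complexity framework.** The input is a relational database over a finite domain $U$ of size $n\ge 2$. The domain stays fixed. A *modification* inserts or deletes one tuple.

A *dynamic program* has finitely many auxiliary relations. For each of them and each type of modification it has a first-order formula. This formula takes the modified tuple as a parameter and defines the new relation from the old input and auxiliary relations. The auxiliary relations are initialized by first-order formulas, and the input is initially empty unless stated otherwise.

A program *maintains a problem on a class* $\mathcal C$ of inputs if a designated auxiliary relation holds the answer after every sequence of modifications that ends in $\mathcal C$. Intermediate inputs may lie outside $\mathcal C$. We then say that the problem is in DynFO on $\mathcal C$.

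With *built-in arithmetic*, $U=\{0,\dots,n-1\}$ and formulas may use $\le$, $+$ and $\times$. Arithmetic and bit access for polynomially bounded numbers are then definable. So are addition and comparison of numbers with polynomially many bits [Imm99].

**Conjunctive queries and treewidth.** Fix a relational schema whose symbols have arities between $1$ and $r$. An instance of Hom consists of two structures $Q$ and $D$ over this schema, both with domain $U$. The tuples of $Q$ are called *atoms*. The question is whether some map $h\colon U\to U$ sends every atom to a tuple of the corresponding relation of $D$. In the dynamic problem, $D$ is arbitrary and fixed, while $Q$ starts empty and is modified.

A *tree decomposition* of a graph $G$ is a tree with a *bag* $B_s\subseteq V(G)$ at each node $s$. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The *width* is the largest bag size minus one, and the *treewidth* of $G$ is the least width of a decomposition. The treewidth of $Q$ is that of the graph in which two elements are adjacent if they share an atom. Over a fixed schema, bounded hypertree width implies bounded treewidth, so it needs no separate treatment.

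**Fact 1** (see [CFK+15, Chapter 7]).

(a) *Taking subgraphs does not increase treewidth.*

(b) *If a node $s$ lies on the tree path from $s_1$ to $s_2$, then every path of $G$ from $B_{s_1}$ to $B_{s_2}$ meets $B_s$.*

(c) *If $G$ has treewidth at most $k$ and $A\subseteq V(G)$, then there is a set $Y$ of at most $k+1$ vertices such that each component of $G-Y$ contains at most $|A|/2$ vertices of $A$.*

**Sum-product instances.** Let $(K,\oplus,\otimes,\mathbf 0,\mathbf 1)$ be a commutative semiring. An *instance* $I$ of arity $r$ consists of a set $E$ of *scopes* and a function $\varphi_e\colon U^e\to K$ for each $e\in E$. Scopes are nonempty subsets of $U$ of size at most $r$, and all singletons are scopes. The *value* of $I$ is
$$\bigoplus_{h\colon U\to U}\ \bigotimes_{e\in E}\varphi_e(h).$$
Here and below, assignments are tacitly restricted to the variables that a function needs. The *graph* $G$ of $I$ has vertex set $U$, and two distinct vertices are adjacent if they share a scope.

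A *first-order semiring* is a family of commutative semirings, one for each domain, in which every element has a unique code by a relation of fixed arity. Fixed first-order formulas, possibly with arithmetic, must define $\mathbf 0$, $\mathbf 1$, the product of two elements, and the sum of a family indexed by $U$. By composition, products of boundedly many elements and sums indexed by $U^j$, for constant $j$, are definable as well. Products of unboundedly many elements need not be definable.

A *presentation* is a list of first-order formulas that define $E$ and the elements $\varphi_e(\alpha)$ in the input database. Sets of bounded size and assignments to them are represented by tuples, with one formula or relation for each size.

Suppose that a modification turns $I$ into $I'$. Primes always refer to $I'$. A scope $e$ is *changed* if it belongs to only one of $E$ and $E'$, or if $\varphi_e\ne\varphi'_e$. We write $T$ for the union of all changed scopes, and call the modification *$t$-local* if $|T|\le t$. Update formulas can define $I$, $I'$ and $T$.

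**Example 2.** The Boolean semiring is first-order without arithmetic, as its sums are existential quantifiers. To present Hom, take as scopes the singletons and the sets of elements of the atoms. Let $\varphi_e(\alpha)$ be true if $\alpha$ maps all atoms whose set of elements is exactly $e$ into $D$. The value is true if and only if a homomorphism exists. Inserting or deleting an atom changes at most one scope, so it is $r$-local. ∎

## 3 Dynamic Sum-Product Problems

In this section we construct the program on which all our upper bounds rest.

**Theorem 3.** *Fix $k,t\in\mathbb N$, a first-order semiring and a presentation. Assume that*

(i) *all modifications are $t$-local, and*

(ii) *in the initial instance the graph has no edges, and a fixed first-order formula defines the products $\bigotimes_{p\le x\le q}\bigoplus_{a\in U}\varphi_{\{x\}}(a)$ from $p$ and $q$.*

*Then there is a dynamic program with built-in arithmetic that, at all times, either holds the value of the current instance or correctly reports that its graph has treewidth greater than $k$.*

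*For the Boolean semiring, the condition on products can be dropped, and the program uses arithmetic only if the presentation does.*

Throughout the section let
$$c=2k+t+2 .$$
For $C\subseteq U$, the *boundary* $N(C)$ is the set of vertices outside $C$ that have a neighbour in $C$. Let $E(C)$ be the set of scopes that meet $C$. All of them lie in $C\cup N(C)$. Let $G_C$ be the graph on $C\cup N(C)$ in which two distinct vertices are adjacent if they share a scope from $E(C)$. For $\alpha\colon N(C)\to U$ put
$$\operatorname{val}(C,\alpha)=\bigoplus_{h\colon C\to U}\ \bigotimes_{e\in E(C)}\varphi_e(\alpha\cup h).$$

A *block* is a nonempty set $C$ such that $G[C]$ is connected and $|N(C)|\le c$. It is *thin* if $G_C$ has treewidth at most $k$. A block $C$ is a component of $G-N(C)$. Hence distinct blocks with the same boundary are disjoint, and a block is determined by its boundary and any one of its vertices.

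We need three lemmas on blocks. The first identifies those that a modification leaves intact.

**Lemma 4.** *Let $C\cap T=\emptyset$. Then $C$ is a block of $I$ if and only if it is a block of $I'$. Its boundary, its graph $G_C$ and its values are the same in both instances.*

*Proof.* No changed scope meets $C$. So $E(C)=E'(C)$, and these scopes carry the same functions in both instances. They determine all edges with an end in $C$, the graph $G_C$ and the values. ∎

The second lemma shows that thin blocks can be cut at prescribed vertices without increasing the bound on their boundaries. This is what keeps the arity of the auxiliary relations fixed.

**Lemma 5.** *Let $C$ be a thin block and let $W\subseteq C$ with $|W|\le t$. Then there is a set $Z$ with $W\subseteq Z\subseteq C$ and $|Z|\le k+t+1$ such that every component of $G[C\setminus Z]$ is a thin block.*

*Proof.* Let $A=N(C)\cup W$, so $|A|\le c+t$. Apply Fact 1(c) to $G_C$ and $A$ to obtain $Y$, and put $Z=W\cup(Y\cap C)$.

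Let $P$ be a component of $G[C\setminus Z]$. Every edge of $G$ with an end in $P$ is an edge of $G_C$. Since $P$ is connected and avoids $Y$, it lies in one component $H$ of $G_C-Y$, and all its neighbours lie in $H\cup Y$. Moreover $N(P)\subseteq N(C)\cup Z\subseteq A\cup Y$. Therefore $N(P)\subseteq Y\cup(A\cap H)$ and
$$|N(P)|\le k+1+\frac{c+t}{2}=c .$$
So $P$ is a block. As $E(P)\subseteq E(C)$, the graph $G_P$ is a subgraph of $G_C$, and $P$ is thin by Fact 1(a). ∎

The third lemma reassembles the values.

**Lemma 6.** *Let $Z\subseteq C\subseteq U$ and $X=N(C)$, and let $\mathcal P$ be the set of components of $G[C\setminus Z]$. For every $\alpha\colon X\to U$,*
$$\operatorname{val}(C,\alpha)=\bigoplus_{\beta\colon Z\to U}\Bigg(\bigotimes_{\substack{e\in E,\ e\subseteq X\cup Z\\ e\cap Z\ne\emptyset}}\varphi_e(\alpha\cup\beta)\ \otimes\ \bigotimes_{P\in\mathcal P}\operatorname{val}(P,\alpha\cup\beta)\Bigg).\tag{1}$$

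*Proof.* Every scope is a clique of $G$, so it meets at most one member of $\mathcal P$. A scope in $E(C)$ that meets none of them lies in $X\cup Z$ and meets $Z$. Thus $E(C)$ is the disjoint union of the scopes in the first product and the sets $E(P)$ for $P\in\mathcal P$.

Each $N(P)$ lies in $X\cup Z$. Once $\alpha$ and $\beta$ are fixed, the factors from $E(P)$ therefore depend only on the assignment to $P$. Distributivity gives (1). ∎

**The auxiliary relations.** The program keeps a family $\mathcal R$ of *recorded* sets, subject to the following invariant.

> $(\ast)$ Every recorded set is a block of the current instance, and every thin block is recorded.

The program never tests thinness, and it may also record blocks that are not thin. For all $X\subseteq U$ with $|X|\le c$, all $\alpha\colon X\to U$ and all $u,w,p,q\in U$, it stores:

- $\mathrm{Blk}(X,u,w)$, which holds if $u$ and $w$ lie in a common recorded block with boundary $X$;
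- $\mathrm{Val}(X,\alpha,u)$, which is $\operatorname{val}(C,\alpha)$ if $u$ lies in a recorded block $C$ with boundary $X$, and $\mathbf 1$ otherwise;
- $\mathrm{Prod}(X,\alpha,p,q)$, which is the product of $\operatorname{val}(C,\alpha)$ over all recorded blocks $C$ with boundary $X$ and $p\le\min C\le q$.

These are relations of fixed arity. The last one is needed because the second product in (1) can have unboundedly many factors.

For $F\subseteq U$, let $\Pi_F(X,\alpha,p,q)$ be defined like $\mathrm{Prod}(X,\alpha,p,q)$, but using only the blocks that are disjoint from $F$. We omit $p$ and $q$ when $\min C$ is unrestricted.

**Lemma 7.** *For every constant $m$, the elements $\Pi_F(X,\alpha,p,q)$ with $|F|\le m$ are first-order definable from the auxiliary relations. Over the Boolean semiring, $\Pi_F(X,\alpha)$ is definable from $\mathrm{Blk}$ and $\mathrm{Val}$ alone, without arithmetic.*

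*Proof.* Blocks with boundary $X$ are disjoint, so at most $m$ of the recorded ones meet $F$. Their minima are definable from $\mathrm{Blk}$. Removing these minima from $[p,q]$ leaves at most $m+1$ intervals. The required element is the product of the entries of $\mathrm{Prod}$ for these intervals.

Over the Boolean semiring, $\Pi_F(X,\alpha)$ is expressed by
$$\forall u\,\Big(\mathrm{Val}(X,\alpha,u)\vee\bigvee_{f\in F}\mathrm{Blk}(X,u,f)\Big).\qquad ∎$$

*Proof (of Theorem 3).* We describe the initialization, the update of each relation, and the output.

*Initialization.* The initial graph has no edges, so its blocks are the singletons, all with empty boundary. We record all of them. The value of $\{x\}$ is $\bigoplus_a\varphi_{\{x\}}(a)$, which is definable. Assumption (ii) provides $\mathrm{Prod}$ for $X=\emptyset$, and all its other entries are $\mathbf 1$.

*Updating the blocks.* Consider a modification from $I$ to $I'$, and assume that the stored data are correct for $I$. A *candidate* is a pair $(X,Z)$ of disjoint subsets of $U$ with
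$$|X|\le c,\qquad |Z|\le k+t+1,\qquad Z\cap T\neq\emptyset .$$
Its *pieces* are the blocks $P\in\mathcal R$ with
$$P\cap(X\cup Z\cup T)=\emptyset,\qquad N(P)\subseteq X\cup Z,\qquad N(P)\cap Z\ne\emptyset .\tag{2}$$
Let $C(X,Z)$ be the union of $Z$ and all pieces. By Lemma 4, each piece is a component of $G'-(X\cup Z)$. Consequently, the pieces are exactly the components of $G'[C(X,Z)\setminus Z]$.

Call the candidate *good* if $C(X,Z)$ is connected in $G'$ and $N'(C(X,Z))=X$. This is a first-order condition. Indeed, a piece has one of boundedly many possible boundaries, so membership in $C(X,Z)$ is definable from $\mathrm{Blk}$. The condition on $N'$ can then be stated directly.

For connectivity, form a graph on $Z$ by joining two vertices if they are adjacent in $G'$ or both lie in the boundary of one piece. The pieces are connected and pairwise non-adjacent, and each has a neighbour in $Z$. Hence $C(X,Z)$ is connected if and only if this graph is. The graph has bounded size and definable edges, so its connectivity is first-order expressible.

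The new family is
$$\mathcal R'=\{C\in\mathcal R: C\cap T=\emptyset\}\ \cup\ \{C(X,Z):(X,Z)\text{ is good}\}.$$
The relation $\mathrm{Blk}'$ is defined accordingly, by quantifying over $Z$.

*The invariant.* Sets of the first kind are blocks of $I'$ by Lemma 4, and sets of the second kind are blocks by the definition of goodness. Now let $C$ be a thin block of $I'$. If $C\cap T=\emptyset$, then $C$ is a thin block of $I$ by Lemma 4. So it was recorded and remains recorded.

Otherwise apply Lemma 5 in $I'$ with $W=C\cap T$ to obtain $Z$, and let $X=N'(C)$. Then $(X,Z)$ is a candidate. We claim that $C(X,Z)=C$.

Let $P$ be a component of $G'[C\setminus Z]$. It is a thin block of $I'$, and it avoids $T$ because $C\cap T\subseteq Z$. By Lemma 4 and $(\ast)$, it belongs to $\mathcal R$. Its boundary lies in $X\cup Z$, and it meets $Z$ because $C$ is connected and $Z\ne\emptyset$. So $P$ satisfies (2), which proves $C\subseteq C(X,Z)$.

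Conversely, every piece is connected in $G'$, avoids $X$, and has a neighbour in $Z\subseteq C$. It therefore lies in the component $C$ of $G'-X$. This proves the claim. Hence $(X,Z)$ is good, $C\in\mathcal R'$, and $(\ast)$ is preserved.

*Updating the values.* Blocks that avoid $T$ keep their values. For a good candidate $(X,Z)$ we evaluate (1) in $I'$ with $C=C(X,Z)$. The first product has boundedly many factors, since $|X\cup Z|$ is bounded. The second ranges over the pieces, whose values are the same in $I$ and $I'$. Grouping the pieces by their boundary, (2) shows that this product equals
$$\bigotimes_{\substack{S\subseteq X\cup Z,\ |S|\le c\\ S\cap Z\neq\emptyset}}\Pi_{X\cup Z\cup T}\big(S,(\alpha\cup\beta)|_S\big),$$
where $\Pi$ refers to the old auxiliary relations.

There are boundedly many factors. Each is definable by Lemma 7, because $|X\cup Z\cup T|\le c+k+2t+1$. The sum over $\beta$ consists of at most $k+t+1$ nested sums over $U$. Thus $\operatorname{val}'(C,\alpha)$ is definable from $X$, $Z$ and $\alpha$. All good candidates for the same block give the same element, so the formula for $\mathrm{Val}'$ may quantify $Z$ existentially.

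*Updating the products.* The families $\mathcal R$ and $\mathcal R'$ have the same members avoiding $T$, and at most $t$ members of $\mathcal R'$ with boundary $X$ meet $T$. So
$$\mathrm{Prod}'(X,\alpha,p,q)=\Pi_T(X,\alpha,p,q)\ \otimes\bigotimes_{\substack{C\in\mathcal R',\ N'(C)=X\\ C\cap T\ne\emptyset,\ p\le\min C\le q}}\operatorname{val}'(C,\alpha)$$
is a product of at most $t+1$ definable factors.

*Output.* The blocks with empty boundary are the components of $G$, and the value of the instance is the product of their values. If every vertex lies in a recorded block with empty boundary, the program outputs $\Pi_\emptyset(\emptyset,\emptyset)$. Otherwise some component is not recorded. By $(\ast)$ it is not thin, and the program reports that the treewidth exceeds $k$.

Over the Boolean semiring, the second part of Lemma 7 makes $\mathrm{Prod}$ unnecessary. No other part of the program then uses the order or arithmetic. ∎

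## 4 Maintaining Conjunctive Queries and Constraint Problems

We now apply Theorem 3, first to decision problems and then to optimization.

### 4.1 Maintaining Satisfiability

**Theorem 8.** *For every schema and every $k$, Hom under modifications of $Q$ is in DynFO on the class of instances in which $Q$ has treewidth at most $k$.*

*For every constant $s$, this remains true if relations of $D$ may also be modified at times when their symbol occurs in at most $s$ atoms of $Q$.*

*Proof.* Use the presentation of Example 2. Initially $Q$ is empty, so the graph has no edges. A modification of $Q$ is $r$-local. A permitted modification of $D$ changes at most $s$ scopes and is $rs$-local. The Boolean case of Theorem 3 applies. ∎

When each constraint has its own table, all tables may be modified freely. An instance of *binary CSP* consists of relations $\mathrm{Edge}(x,y)$ and $\mathrm{Ok}(x,y,a,b)$. It is satisfiable if some $h\colon U\to U$ satisfies $\mathrm{Ok}(x,y,h(x),h(y))$ for all $(x,y)\in\mathrm{Edge}$. Its *constraint graph* is the undirected graph formed by $\mathrm{Edge}$, with loops and isolated vertices removed.

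**Theorem 9.** *Assume $\mathrm{FPT}\ne\mathrm{W}[1]$, and let $\mathcal G$ be a recursively enumerable class of graphs without isolated vertices. For binary CSP on instances with constraint graph in $\mathcal G$, the following are equivalent:*

(a) *The problem is in DynFO under modifications of both relations.*

(b) *The problem is solvable in polynomial time.*

(c) *The class $\mathcal G$ has bounded treewidth.*

*Proof.* A dynamic program decides an instance in polynomial time when its tuples are inserted one by one, so (a) implies (b). That (b) implies (c) under the stated assumptions is the theorem of Grohe, Schwentick and Segoufin [GSS01], see also [Gro07].

For the remaining implication, take as scopes the singletons and the sets $\{x,y\}$ with $(x,y)\in\mathrm{Edge}$. Let $\varphi_e$ test the constraints whose set of variables is $e$. Modifying $\mathrm{Edge}(x,y)$ or $\mathrm{Ok}(x,y,a,b)$ changes at most the scope $\{x,y\}$. So Theorem 3 applies with $t=2$. ∎

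The implication from (c) to (a) is unconditional. The same argument maintains list colouring on graphs of bounded treewidth under modifications of both edges and lists: singleton scopes test the lists, and edges test inequality.

### 4.2 Maintaining Optimal Solutions

Extend Hom by an $n$-bit *cost* $\kappa(x,a)$ and a *weight* $\omega(x,a)\in\{0,\dots,n-1\}$ for each pair $x,a\in U$. All these numbers are initially zero. They are stored in input relations, in such a way that a modification changes at most one of them. A homomorphism $h$ has cost $\sum_x\kappa(x,h(x))$ and weight $\sum_x\omega(x,h(x))$.

A *bisection* of a graph on $U$ is a partition of $U$ into two parts, one of size $\lfloor n/2\rfloor$. Its *size* is the number of edges between the parts.

**Theorem 10.** *For every $k$, the following can be maintained with built-in arithmetic on instances of treewidth at most $k$:*

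(a) *for all $b<n^2$ simultaneously, whether there is a homomorphism of weight $b$ and, if so, a cheapest one, under modifications of $Q$, $\kappa$ and $\omega$;*

(b) *the minimum size of a bisection, under edge insertions and deletions.*

*Proof.* Let $M=n^3$ and write $\infty$ for $2^M-1$. Let $K$ consist of all maps $f\colon\{0,\dots,M-1\}\to\{0,\dots,\infty\}$, with
$$(f\oplus g)(b)=\min\{f(b),g(b)\},\qquad (f\otimes g)(b)=\min\Big\{\infty,\ \min_{b_1+b_2=b}\big(f(b_1)+g(b_2)\big)\Big\}.$$
These are the polynomials over the capped min-plus semiring, truncated at degree $M$, so $K$ is a commutative semiring.

Encode $f$ by the set of pairs $(b,i)$ such that bit $i$ of $f(b)$ is set. Addition and comparison of $M$-bit numbers are first-order, and so is the minimum of polynomially many of them. Hence $K$ is a first-order semiring. Let $\langle b,z\rangle$ be the map that is $z$ at $b$ and $\infty$ elsewhere. Then $\mathbf 1=\langle0,0\rangle$, and $\mathbf 0$ is constantly $\infty$.

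(a) Take the presentation of Example 2, with $\mathbf 1$ and $\mathbf 0$ in place of true and false. Multiply each $\varphi_{\{x\}}(a)$ by
$$\big\langle\,\omega(x,a),\ \ 2^{n^2}\kappa(x,a)+a\,2^{nx}\,\big\rangle .$$
All modifications are $r$-local. Initially $\bigoplus_a\varphi_{\{x\}}(a)=\mathbf 1$ for every $x$, so assumption (ii) holds.

At position $b$, the value of the instance is the minimum of
$$2^{n^2}\sum_x\kappa(x,h(x))+\sum_x h(x)\,2^{nx}$$
over all homomorphisms $h$ of weight $b$, and it is $\infty$ if there is none. The second sum is less than $2^{n^2}$, and the cost is at most $n(2^n-1)$. So the whole expression is less than $2^{n^2+2n}-1\le\infty$, and the cap has no effect. The minimum is attained by a cheapest $h$. Its lowest $n^2$ bits list the values $h(x)$ in fields of $n$ bits, from which a first-order formula reads off $h$.

(b) For each edge $\{x,y\}$ let $\varphi_{\{x,y\}}(a,a')$ be $\langle0,1\rangle$ if $a\ne a'$, and $\mathbf 1$ otherwise. Let $\varphi_{\{x\}}(a)=\langle a,0\rangle$ for $a\in\{0,1\}$, and $\varphi_{\{x\}}(a)=\mathbf 0$ for all other $a$. Modifications are $2$-local.

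For $p\le q$, the product in assumption (ii) is $0$ at the positions $b\le q-p+1$ and $\infty$ elsewhere, so it is definable. The answer is the value of the instance at position $\lfloor n/2\rfloor$. ∎

## 5 Maintaining Tree Decompositions

Finally, we show that the method of [VK21] has no direct analogue for treewidth two, even if decompositions of much larger width are allowed.

Suppose that one tree decomposition is replaced by another. A node of the old tree is *altered* if it is missing from the new tree or has a different bag there. An edge of the old tree is *altered* if it is missing from the new tree.

**Proposition 11.** *For all $w,m\in\mathbb N$ there is an $n$ with the following property. For every tree decomposition of width at most $w$ of the $n$-vertex path $G$, there are vertices $u,v$ such that passing to any tree decomposition of $G+uv$ alters more than $m$ nodes and edges.*

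*Proof.* We first find many different bags on one path of the tree. Root the tree, and let $\operatorname{top}(x)$ be the highest node whose bag contains $x$. For a subpath $R$ of $G$, the nodes whose bags meet $R$ form a subtree. Its root is $\operatorname{top}(z)$ for some $z\in R$, and it is an ancestor of, or equal to, $\operatorname{top}(x)$ for all $x\in R$.

If $|R|\ge2^j$ with $j\ge 1$, then $R-z$ contains a subpath with at least $2^{j-1}$ vertices. By induction, the bags on some path from the root together contain at least $\log_2 n$ vertices. This path carries at least $(\log_2 n)/(w+1)$ different bags.

Let $L=3(m+1)$. By the sunflower lemma [ER60], every sufficiently large family of sets of size at most $w+1$ has $L(w+2)+1$ members whose pairwise intersections all equal one set $S$. For large $n$ we find such bags on our path.

At most one of these bags equals $S$, and $G-S$ has at most $w+2$ components. So one component $R$ of $G-S$ meets $L$ of the bags. Let these be $B_1,\dots,B_L$, at nodes $s_1,\dots,s_L$ in this order along the path. Choose $u\in R\cap B_1$ and $v\in R\cap B_L$. The subpath $\pi$ of $G$ from $u$ to $v$ avoids $S$.

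Fix $i$ with $1<i<L$. By Fact 1(b), $\pi$ meets $B_{i-1}$. Let $a$ be its first vertex there. We claim that the part of $\pi$ from $u$ to $a$ avoids $B_i$. If it contained some $y\in B_i$, then the part from $u$ to $y$ would meet $B_{i-1}$, again by Fact 1(b). This forces $y=a\in B_{i-1}\cap B_i=S$, which is impossible.

Symmetrically, $v$ is joined to $B_{i+1}$ by a path that avoids $B_i$. Hence $G+uv$ contains a path from $B_{i-1}$ to $B_{i+1}$ that avoids $B_i$.

If no node or edge on the tree path from $s_{i-1}$ to $s_{i+1}$ were altered, this would contradict Fact 1(b) for the new decomposition. For $i=2,5,\dots,L-1$ these tree paths are pairwise disjoint, so there are at least $m+1$ alterations. ∎

## 6 Conclusion

Conjunctive queries of bounded treewidth can be maintained by first-order formulas while the query is modified, and so can a range of constraint and optimization problems. The programs use neither a decomposition nor periodic recomputation.

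Theorem 9 classifies restrictions on the constraint graph. If restrictions may refer to the query itself, then polynomial time extends to classes whose *cores* have bounded treewidth, see [Gro07]. Such queries need not have small separators, and our proof does not cover them.

**Open problem 1.** Is Hom in DynFO for queries whose cores have bounded treewidth?

The arity of our auxiliary relations grows with the number of variables that one modification affects.

**Open problem 2.** Can queries of bounded treewidth be maintained when a growing number of atoms is modified in each step?
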